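\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathcal C}

\title{On the flip profile and the untangling of geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{flip} replaces two crossing edges of a geometric graph by two disjoint edges on the same four endpoints. In 1981, van Leeuwen and Schoone proved that only $O(n^3)$ flips can be performed in succession on a tour with $n$ edges. The longest sequences found since then have quadratic length, and this was conjectured to be the right order. We show that the cubic bound is tight for tours, matchings, red-blue matchings and trees. We also prove that the largest number of \textit{distinct} flips in one sequence is $\Theta(n^{5/2}\sqrt{\log n})$; the previous bounds were $\Omega(n^2)$ and $O(n^{8/3})$. Both results concern flips that are cut by few of the lines spanned by the vertices. Counting these gives an analogue of the crossing profile of Chen and Solé-Pi.
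\end{abstract}

\section{Introduction}

If two edges of a traveling salesman tour cross, then the tour can be shortened by deleting them and reconnecting their endpoints without a crossing. This operation, called a \textit{flip}, is the most familiar case of the 2-opt heuristic, and it applies equally well to matchings and trees. A flip may create new crossings. Still, the total length decreases, so repeated flipping always ends with a plane graph.

How long can this take? General 2-opt moves can go on for exponentially many steps, even in the Euclidean plane~\cite{ERV}. In contrast, van Leeuwen and Schoone~\cite{LS} showed that a tour with $n$ edges admits only $O(n^3)$ successive flips. Bonnet and Miltzow~\cite{BM} proved the same bound for matchings, gave sequences of quadratic length, and conjectured that the maximum is $\Theta(n^2)$. Later work dealt with special point sets and with constant factors~\cite{BMS,DDFGR,FGR1}. To our knowledge, neither exponent has been improved.

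The purpose of this paper is to close the gap. Part of our work parallels that of Chen and Solé-Pi~\cite{CS}, who count the edges of a complete geometric graph that are crossed at most $k$ times, either by other edges or by the lines that those edges span. In their main theorem every dyadic scale contributes the same amount, and a grid-like construction shows that the resulting logarithm is really there. We count the flips that are cut by at most $k$ spanned lines, and then build point sets on which these light flips can be performed over and over. Our main results are the following.
\begin{itemize}
\item There are flip sequences of length $\Omega(n^3)$ for tours, matchings, red-blue matchings and trees (Theorem~\ref{thm:cubic}). Thus the bound of van Leeuwen and Schoone is tight, and the conjecture of Bonnet and Miltzow is false.
\item On any $N$ points, the number of flips cut by at most $k$ spanned lines is $O(N^2k\log k)$, and it is $\Omega(N^2k)$ in the natural range of $k$ (Theorem~\ref{thm:profile}).
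\item The maximum number of distinct flips in a sequence is $\Theta(n^{5/2}\sqrt{\log n})$ (Theorem~\ref{thm:distinct}).
\end{itemize}

\section{Preliminaries and outline of the paper}

\subsection{Configurations and flips}

A \textit{configuration} is a graph without isolated vertices, drawn with straight edges on a set $S$ of points in general position. We write $n$ for the number of edges and $N=|S|$, so that $N\le 2n$.

\begin{definition}
Let $abcd$ be a convex quadrilateral with vertices in $S$. The operation that deletes the diagonals $\overline{ac},\overline{bd}$ and inserts the sides $\overline{ab},\overline{cd}$ is a \textit{flip}. The two remaining sides, $\overline{ad}$ and $\overline{bc}$, are its \textit{gates}. Two flips are equal if they delete the same segments and insert the same segments.
\end{definition}

A flip is determined by its gates. It can be performed whenever both diagonals are edges of the current configuration. Throughout, $\C$ is one of four classes of configurations: perfect matchings, red-blue perfect matchings (each edge joins a red point to a blue point), tours (Hamiltonian cycles), and spanning trees.

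\begin{definition}
A \textit{flip sequence} in $\C$ is a succession of flips during which the configuration stays in $\C$. Over all flip sequences in $\C$ on $n$ edges, $L_\C(n)$ denotes the largest length and $L^*_\C(n)$ the largest number of distinct flips.
\end{definition}

\subsection{The flip profile}

A line through two points of $S$ is said to be \textit{spanned}.

\begin{definition}
A line \textit{cuts} a flip if it meets both gates, regarded as closed segments. The \textit{weight} of a flip is the number of spanned lines that cut it. We let $F_k(S)$ be the number of flips on $S$ of weight at most $k$, and call the sequence of these numbers the \textit{flip profile} of $S$.
\end{definition}

The lines supporting the deleted and the inserted segments cut the flip, so every weight is at least $4$.

\subsection{Previous results regarding $L_\C(n)$ and $L^*_\C(n)$}

The following is the potential argument of van Leeuwen and Schoone~\cite{LS}. We include a proof, since we need it in this weighted form.

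\begin{proposition}\label{prop:budget}
The weights of the flips in a flip sequence on $n$ edges add up to at most $4n^3$. In particular, $L_\C(n)\le n^3$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a line that misses $S$. A flip on $abcd$ lowers the number of edges crossing $\lambda$ by $2$ if $\lambda$ separates $\{a,b\}$ from $\{c,d\}$, and leaves this number unchanged otherwise. So the first case occurs at most $n/2$ times.

For each spanned line, fix four slight perturbations, one for each way of placing its two points on either side. If the line cuts a flip, then it weakly separates $\{a,b\}$ from $\{c,d\}$, and one of the perturbations does so strictly. Hence each spanned line cuts at most $2n$ flips of the sequence, and there are at most $2n^2$ spanned lines.
\end{proof}

Red-blue matchings whose red points lie on a line were studied in~\cite{BMS,DDFGR}. For these, Das \textit{et al.}~\cite{DDFGR} proved an upper bound of $\binom n2\frac{n+4}{6}$ and found sequences of length roughly $\frac32\binom n2$. This is the best lower bound for matchings that we know of. Two further upper bounds are known.

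\begin{theorem}[da Fonseca, Gerard and Rivier,~\cite{FGR1}]\label{thm:FGR}
If all but $t\ge1$ of the vertices are in convex position, then every flip sequence has length $O(tn^2)$. For arbitrary point sets, a flip sequence contains $O(n^{8/3})$ distinct flips.
\end{theorem}

The second bound is proved by treating light and heavy flips separately. We will reuse this idea.

\subsection{The cutting lemma}

The next result is the main tool behind the lower bounds in~\cite{CS}. We need it only for the lower bound on $F_k(S)$, on which our other theorems do not depend.

\begin{theorem}[Cutting lemma, see~\cite{Mat}]\label{thm:cutting}
Given $N$ lines and a number $\rho\in(1,N)$, the plane can be subdivided into $O(\rho^2)$ generalized triangles (intersections of three half-planes) so that the interior of each one meets at most $N/\rho$ of the lines.
\end{theorem}

\subsection{Notation and outline of the paper}

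We write $[m]=\{1,\dots,m\}$. All implied constants are absolute, and $n$ is assumed to be large. Section~\ref{sec:cubic} contains the construction showing that $L_\C(n)=\Theta(n^3)$. Section~\ref{sec:profile} is devoted to the flip profile. In Section~\ref{sec:distinct} we combine the upper bound on the profile with a multiscale version of the construction to determine the order of $L^*_\C(n)$. Some open problems appear in Section~\ref{sec:final}.

\section{Regarding $L_\C(n)$}\label{sec:cubic}

In this section we show that both Proposition~\ref{prop:budget} and the first half of Theorem~\ref{thm:FGR} are tight.

\begin{theorem}\label{thm:cubic}
Let $1\le t\le n$. Each class $\C$ contains a configuration with $n$ edges, and with all but at most $t$ vertices in convex position, that admits a flip sequence of length $\Omega(tn^2)$. In particular, $L_\C(n)=\Theta(n^3)$.
\end{theorem}

\begin{remark}
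For red-blue matchings, the proof gives $(1/54-o(1))n^3$ flips, even if the red points are required to be collinear. The upper bound of~\cite{DDFGR} for that case is $(1/12+o(1))n^3$.
\end{remark}

As in several constructions of~\cite{CS}, we place the points on flattened arcs and aim certain spanned lines between prescribed consecutive points. Two blue points can be flipped in one order on one side of the line they span, and in the opposite order on the other side; this behavior also underlies the analysis in~\cite{DDFGR}. We arrange for a displacement by just two positions to carry quadratically many pairs across their lines at the same time.

\subsection{Three rows of points}\label{sec:rows}

For now, all points lie on three horizontal lines. General position will be restored in Lemma~\ref{lem:transfer}.

The red points are $r_s=(s,0)$, where $s$ ranges over an interval of integers. Each blue point has height $1$ or $2$, and it is \textit{at position} $s$ if it is currently matched to $r_s$. If the segments of two blue points cross properly, then a flip \textit{exchanges} their positions.

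\begin{observation}\label{obs:cross}
Let the blue point $(x,2)$ be at position $s$, and let another blue point $v$ be at position $s'$.
\begin{enumerate}
\item[(a)] If $v=(x',2)$, they can be exchanged if and only if $(x-x')(s-s')<0$.
\item[(b)] If $v=(x',1)$, they can be exchanged if and only if $s$ lies strictly between $2x'-x$ and $s'$.
\end{enumerate}
\end{observation}

Indeed, it suffices to compare the two segments at height $0$ and at the height of $v$. In case (b), the first segment has abscissa $(x+s)/2$ at height $1$, which exceeds $x'$ by $(s-(2x'-x))/2$.

Given positive integers $m$ and $t$, let $P$ and $Q$ consist of the blue points
\[
p_i=(-i,\,2)\quad(i\in[m]),\qquad\qquad q_j=\left(\tfrac j2+\tfrac14,\,1\right)\quad(j\in[t]).
\]
The line $\overleftrightarrow{p_iq_j}$ meets the bottom row at abscissa $i+j+\frac12$. By Observation~\ref{obs:cross}(b), if $p_i$ is at position $s$ and $q_j$ is at position $s'$, then
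\begin{equation}\label{eq:rule}
\text{$p_i$ and $q_j$ can be exchanged if}\quad i+j<s<s'\quad\text{or}\quad s'<s\le i+j.
\end{equation}

All other blue points are \textit{movers}, and they lie at height $2$. \textit{East movers} are placed very far to the right, and \textit{west movers} very far to the left. By Observation~\ref{obs:cross}, an east mover can be exchanged with any blue point at a larger position that is not an east mover. Symmetrically, a west mover can be exchanged with any blue point at a smaller position that is not a west mover.

The positions are divided into three intervals: the \textit{left reservoir}, the \textit{working zone} $Z$, and the \textit{right reservoir}, in this order. Initially the left reservoir holds east movers and the right reservoir holds west movers. The points of $P\cup Q$ always stay in $Z$, and the other positions of $Z$ hold movers of either kind. We say that $P\cup Q$ \textit{stands at offset} $\delta$ if every $p_i$ is at position $\delta+i$ and every $q_j$ is at position $\delta+m+j$.

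We use two operations, called shifts and riffles.

\begin{lemma}[Shifts]\label{lem:shift}
Let $s_0<s_1<\dots<s_\ell$ be positions in $Z$, where $s_0$ holds a mover and the others hold points of $P\cup Q$. Suppose that the left reservoir still holds an east mover. Then a sequence of exchanges takes the point at $s_u$ to $s_{u-1}$ for every $u\in[\ell]$, leaves the rest of $P\cup Q$ in place, and removes at most one east mover from the left reservoir. The mirror statement holds for shifts to the right.
\end{lemma}

\begin{proof}
If the mover at $s_0$ is not an east mover, exchange it with an east mover from the left reservoir. Then exchange the east mover at $s_0$ with the points at $s_1,\dots,s_\ell$, in this order.
\end{proof}

\begin{lemma}[Riffles]\label{lem:riffle}
Let $P'=(p_{i_1},\dots,p_{i_\mu})$ and $Q'=(q_{j_1},\dots,q_{j_{\mu'}})$, and let $s_1<\dots<s_{\mu+\mu'}$ be positions.
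\begin{enumerate}
\item[(a)] Suppose that these positions hold $P'$ followed by $Q'$, and that $s_{u+v-1}>i_u+j_v$ for all $u,v$. Then $\mu\mu'$ exchanges produce $Q'$ followed by $P'$.
\item[(b)] Suppose that they hold $Q'$ followed by $P'$, and that $s_{u+v}\le i_u+j_v$ for all $u,v$. Then $\mu\mu'$ exchanges produce $P'$ followed by $Q'$.
\end{enumerate}
In both cases, $p_{i_u}$ and $q_{j_v}$ are exchanged at the positions $s_{u+v-1}$ and $s_{u+v}$.
\end{lemma}

\begin{proof}
For (a), move $q_{j_1}$ to the left past all of $P'$, one neighbor at a time, then do the same with $q_{j_2}$, and so on. When $p_{i_u}$ meets $q_{j_v}$, they are preceded by $u-1$ points of $P'$ and $v-1$ points of $Q'$. So $p_{i_u}$ is at $s_{u+v-1}$ and $q_{j_v}$ is at $s_{u+v}$, and the first alternative in~\eqref{eq:rule} applies. For (b), perform the same transpositions in reverse order. Now $p_{i_u}$ is at $s_{u+v}$ and $q_{j_v}$ is at $s_{u+v-1}$, and the second alternative applies.
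\end{proof}

We call (a) a \textit{forward} riffle and (b) a \textit{backward} riffle.

\subsection{From three rows to the four classes}

The reduction to tours in the next lemma follows the one in~\cite{FGR1}.

\begin{lemma}\label{lem:transfer}
Suppose that a three-row matching with $n_0$ segments and $t$ points in the middle row admits a sequence of $\Lambda$ exchanges, $\Lambda^*$ of them distinct. Let $n\ge3n_0$, or just $n\ge n_0$ if $\C$ is a class of matchings. Then some configuration in $\C$ with $n$ edges, and with all but at most $t$ vertices in convex position, admits a sequence of at least $\Lambda$ flips, at least $\Lambda^*$ of them distinct.
\end{lemma}

\begin{proof}
For matchings, add segments between new points of the top and bottom rows until there are $n$ edges, and never flip them. For trees, join consecutive red points by edges. The blue points become leaves, so every exchange preserves the tree.

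For tours, replace each $r_s$ by two very close points $r_s^-,r_s^+$ of the bottom row. Visit $r_s^-$, the blue point at position $s$, and $r_s^+$, for each $s$ in increasing order, and then return to the start. Suppose that $b$ and $c$ are to be exchanged at positions $s<s'$. Writing $Y$ for the part of the tour in between, we perform two flips:
\[
r_s^-\,b\,r_s^+\;Y\;r_{s'}^-\,c\,r_{s'}^+\ \longrightarrow\
r_s^-\,c\,r_{s'}^-\;Y^{\mathrm{rev}}\;r_s^+\,b\,r_{s'}^+\ \longrightarrow\
r_s^-\,c\,r_s^+\;Y\;r_{s'}^-\,b\,r_{s'}^+ .
\]
Each one deletes a segment close to $\overline{br_s}$ and a segment close to $\overline{cr_{s'}}$, and these cross. Distinct exchanges give distinct flips. For both trees and tours, we reach exactly $n$ edges by subdividing an edge within the bottom row, which is never flipped.

Finally, bend the outer rows by the maps $(x,0)\mapsto(x,\epsilon x^2)$ and $(x,2)\mapsto(x,2-\epsilon x^2)$, and perturb the middle row generically. For small $\epsilon>0$ the outer rows are in convex position, the whole set is in general position, and all of the finitely many proper crossings that we used persist.
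\end{proof}

\subsection{A construction attaining $L_\C(n)=\Omega(n^3)$}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $n_0=n$ for matchings and $n_0=\lfloor n/3\rfloor$ otherwise. Put $m=\lfloor n_0/3\rfloor$ and replace $t$ by $\min\{t,m\}$. Take $Z=[m+t+2]$, and give each reservoir $R=\lfloor(n_0-|Z|)/2\rfloor\ge n_0/6-2$ positions. Start with $P\cup Q$ standing at offset $2$, and repeat the following four steps.
\begin{enumerate}
\item Perform a forward riffle of $P$ and $Q$. Here $s_\ell=\ell+2$, so $s_{i+j-1}=i+j+1>i+j$.
\item Shift all of $P\cup Q$ to the left twice.
\item Perform a backward riffle. Now $s_\ell=\ell$, so $s_{i+j}\le i+j$.
\item Shift all of $P\cup Q$ to the right twice.
\end{enumerate}
After these steps, $P\cup Q$ stands at offset $2$ again. We have made at least $2mt$ exchanges and used at most two movers from each reservoir. So the steps can be repeated $\lfloor R/2\rfloor$ times, for a total of at least $mt(R-1)=\Omega(tn^2)$ exchanges. When $t=m$, this is $(1/54-o(1))n_0^3$. The theorem follows from Lemma~\ref{lem:transfer} and Proposition~\ref{prop:budget}.
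\end{proof}

\section{On $F_k(S)$}\label{sec:profile}

The sequence above performs quadratically many light flips a linear number of times each. We now ask how many light flips a point set can have.

\begin{theorem}\label{thm:profile}
Let $S$ be a set of $N$ points in general position. Then $F_k(S)=O(N^2k\log k)$ for all $k\ge4$. Moreover, there is a constant $k_0$ such that $F_k(S)=\Omega(N^2k)$ whenever $k_0\le k\le N^2$.
\end{theorem}

\begin{remark}
The logarithm cannot be removed. Take two flattened arcs of $N/2$ points facing each other, as in~\cite{CS}. A flip whose gates span $u$ consecutive points of one arc and $v$ consecutive points of the other has weight $uv$. Hence $F_k(S)=\Theta(N^2k\log k)$ for $4\le k\le N/4$.
\end{remark}

\subsection{Upper bound on $F_k(S)$}

We fix one gate and work in the strip $[0,1]\times\mathbb R$ that parametrizes the lines through it. A \textit{chord} is the graph of an affine function on $[0,1]$. Consider a finite family of chords, no two sharing an endpoint and no three sharing a point. Its \textit{nodes} are the crossings and the endpoints of the chords, and $\nu(z)$ denotes the number of nodes on the chord $z$. Two disjoint chords form a \textit{light pair} if the closed region between them contains at most $k$ nodes. Both chords of a light pair satisfy $\nu\le k$.

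\begin{lemma}\label{lem:strip}
The number of light pairs is at most $2^{19}k\sum_{z:\,\nu(z)\le k}1/\nu(z)$.
\end{lemma}

\begin{proof}
Let $\ell^+(z)$ and $\ell^-(z)$ count the chords above and below $z$, respectively, that form a light pair with $z$.

\begin{claim}\label{claim}
Fix a chord $c$, let $B$ be the set of chords above $c$ that form a light pair with it, and put $\ell=|B|$. At least $3\ell/4$ of the chords $b\in B$ satisfy $\nu(b)\,\ell\le2^{17}k$.
\end{claim}

This is clear if $\ell<32$. Otherwise, let $h=\lfloor\ell/32\rfloor\ge\ell/64$. Define the \textit{depth} of a point of the strip as the number of chords of $B$ that pass through it or above it. Call a node \textit{deep} if it lies on or above $c$ and has depth at least $h$. A deep node lies in the closed region between $c$ and $b$ for at least $h$ chords $b\in B$. So there are at most $k\ell/h\le64k$ deep nodes.

Call $b\in B$ \textit{low} if both of its endpoints have depth at least $2h$. On each side of the strip, the endpoints of the chords of $B$ have depths $1,\dots,\ell$. So fewer than $4h\le\ell/8$ chords of $B$ are not low.

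Say that a chord $y$ \textit{dives} if it crosses some low chord $b$ at a node that is not deep. Follow $y$ from this node in the direction in which it runs below $b$. We start at depth less than $h$. We finish below an endpoint of $b$, and thus at depth at least $2h$. The depth increases only when we meet a chord of $B$, and then only by one. So $y$ contains nodes of depths $h,h+1,\dots,2h$ that lie on chords of $B$, and all of these are deep. Each node lies on at most two chords, so at most $128k/h\le2^{13}k/\ell$ chords dive.

Every node on a low chord is either deep or a crossing with a diving chord. Therefore
\[
\sum_{b\text{ low}}\nu(b)\le 2\cdot64k+\ell\cdot\frac{2^{13}k}{\ell}<2^{14}k .
\]
It follows that fewer than $\ell/8$ low chords have $\nu(b)>2^{17}k/\ell$. This proves the claim.

By Claim~\ref{claim} and its mirror image, at least half of the light pairs, written with $b$ above $c$, satisfy both
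\[
\nu(b)\,\ell^+(c)\le2^{17}k\qquad\text{and}\qquad\nu(c)\,\ell^-(b)\le2^{17}k .
\]
Consider such a pair. If $\nu(c)\le\nu(b)$, then $\ell^+(c)\le2^{17}k/\nu(c)$, and we charge the pair to $c$. Otherwise $\ell^-(b)\le2^{17}k/\nu(b)$, and we charge it to $b$. A chord $z$ receives at most $2^{18}k/\nu(z)$ charges, and it receives none if $\nu(z)>k$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:profile}]
Fix $a,d\in S$, and apply an affine map so that $d=(0,0)$ and $a=(0,1)$. Let the point $(\eta,\sigma)$ of the strip represent the line of slope $\sigma$ through $(0,\eta)$. For $z=(x,y)\in S\setminus\{a,d\}$, the lines through $z$ that meet $\overline{ad}$ form the chord $\sigma=(y-\eta)/x$. By general position, no two of these chords share an endpoint and no three share a point. Distinct nodes represent distinct spanned lines. We write $\nu_{ad}(z)$ for the number of nodes on the chord of $z$.

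Consider a flip with gates $\overline{ad}$ and $\overline{bc}$. The line $\overleftrightarrow{bc}$ misses $\overline{ad}$, so the chords of $b$ and $c$ are disjoint. Also, $b$ and $c$ lie on the same side of $\overleftrightarrow{ad}$. Hence every node in the closed region between their chords represents a line that meets $\overline{bc}$, and so cuts the flip. If the flip has weight at most $k$, the two chords therefore form a light pair. By Lemma~\ref{lem:strip},
\[
F_k(S)\le2^{19}k\sum_{a,d}\ \sum_{z:\,\nu_{ad}(z)\le k}\frac1{\nu_{ad}(z)} .
\]
Now fix $z$ and $a$, and rotate a line about $z$, starting at $\overleftrightarrow{za}$ and sweeping $\overline{ad}$. Then $d$ is the $(\nu_{ad}(z)-1)^{\text{th}}$ point of $S$ that the line meets after leaving $a$. There are two directions of rotation, so each value of $\nu_{ad}(z)$ occurs for at most two points $d$. Thus each dyadic range of values contributes $O(N^2)$ to the double sum, and
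\[
F_k(S)\le2^{19}k\cdot2N^2\sum_{\nu=2}^k\frac1\nu=O(N^2k\log k).\qedhere
\]
\end{proof}

\subsection{Lower bound on $F_k(S)$}

Here we apply the cutting argument of~\cite{CS} in the dual plane.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:profile}]
Assume that no spanned line is vertical, and represent the line $y=\sigma x+\beta$ by the point $(\sigma,\beta)$. The lines through $z\in S$ form a dual line $z^*$. The spanned lines become the $\binom N2$ vertices of the dual arrangement, each of which lies on exactly two dual lines.

Let $j=\lfloor\sqrt k/2\rfloor$, and apply Theorem~\ref{thm:cutting} with $\rho=N/j$. Counting the lines through its sides and corners, each closed triangle $\Delta$ meets at most $j+9\le2j$ dual lines. Assign every vertex to one triangle containing it, and let $G_\Delta$ be the graph formed by the pairs of points of $S$ assigned to $\Delta$. There are $O(N^2/j^2)$ such graphs, each on at most $2j$ vertices, with $\binom N2$ edges in total. So $\Omega(N^2/j^2)$ of them have $\Omega(j^2)$ edges. Let $s$ be a large even constant. By supersaturation~\cite{ES}, if $k_0$ is large enough then each of these graphs contains $\Omega(j^{2s})$ copies of $K_{s,s}$.

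In any such copy, a vertical line separates a set $A$ of $s/2$ points of one part from a set $B$ of $s/2$ points of the other. Color each choice of $\{a,d\}\subset A$ and $\{b,c\}\subset B$ according to whether $\overleftrightarrow{ad}$ separates $b$ from $c$, or $\overleftrightarrow{bc}$ separates $a$ from $d$, or neither happens. By the product Ramsey theorem~\cite{GRS}, there are a triple in $A$ and a triple in $B$ for which all nine choices have the same color. No line separates all three pairs of a triple, so this is the third color. We thus find a flip with gates $\overline{ad}$ and $\overline{bc}$.

A line that cuts this flip is represented by a point in the convex hull of $a^*\cap b^*$, $a^*\cap c^*$, $d^*\cap b^*$ and $d^*\cap c^*$. This point lies in $\Delta$, so the flip has weight at most $\binom{2j}2\le k$. Each flip arises from only one triangle and from $O(j^{2s-4})$ copies of $K_{s,s}$. Hence $F_k(S)=\Omega(j^4\cdot N^2/j^2)=\Omega(N^2k)$.
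\end{proof}

\section{Matching upper and lower bounds for $L^*_\C(n)$}\label{sec:distinct}

\begin{theorem}\label{thm:distinct}
For each class $\C$, we have $L^*_\C(n)=\Theta\left(n^{5/2}\sqrt{\log n}\right)$.
\end{theorem}

\subsection{Upper bound on $L^*_\C(n)$}

By Proposition~\ref{prop:budget}, a flip sequence contains at most $4n^3/k$ flips of weight greater than $k$. By Theorem~\ref{thm:profile}, there are only $O(n^2k\log k)$ distinct flips of weight at most $k$. Taking $k=\lceil\sqrt{n/\log n}\rceil$ gives $L^*_\C(n)=O(n^{5/2}\sqrt{\log n})$.

\subsection{A construction matching the upper bound}

To attain the logarithm, we riffle arithmetic progressions of many different steps $g$. Every dyadic range of steps will use about the same number of movers and yield about the same number of new flips.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:distinct}]
We use the three rows of Section~\ref{sec:rows} with $t=m$, where $m$ is large. Put
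\[
\kappa=\left\lfloor\sqrt{m/\log m}\right\rfloor,\qquad G=\left\lfloor\sqrt\kappa/2\right\rfloor,\qquad W_g=\lfloor\kappa/g^2\rfloor\ge4\quad(g\in[G]),
\]
and let $Z=\{-3,\dots,2m+G+\kappa\}$. We will perform one \textit{round} for each tuple $(g,\delta,\alpha,\beta,w)$ with
\[
g\in[G],\qquad 0\le\delta<g,\qquad\alpha,\beta\in[g],\qquad2\le w\le W_g .
\]

\medskip\noindent\textbf{One round.} The round starts and ends with $P\cup Q$ standing at offset $\delta$. Let $\mu=\lfloor m/g\rfloor$. Let $P'$ consist of the points $p_{i_u}$ and $Q'$ of the points $q_{j_v}$, where
\[
i_u=\alpha+g(u-1),\qquad j_v=\beta+g(v-1),\qquad u,v\in[\mu].
\]
Denote the positions of $P'$ and $Q'$ by $s_1<\dots<s_{2\mu}$. Explicitly,
\[
s_\ell=\begin{cases}\delta+\alpha+g(\ell-1)&\text{if }1\le\ell\le\mu,\\ \delta+(m-g\mu)+\beta+g(\ell-1)&\text{if }\mu<\ell\le2\mu.\end{cases}
\]
It follows that
\begin{equation}\label{eq:positions}
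g(\ell-1)<s_\ell<g(\ell+2)\qquad\text{for all }\ell\in[2\mu].
\end{equation}
Extend this sequence by setting $s_\ell=\ell$ for $-3\le\ell\le0$, and $s_\ell=\delta+2m+(\ell-2\mu)$ for $2\mu<\ell\le2\mu+w$. The new positions lie in $Z$ and hold movers. Note also that, for $\ell=u+v-1$,
\begin{equation}\label{eq:sums}
g(\ell-1)<i_u+j_v\le\min\{g(\ell+1),\,2m\}.
\end{equation}

The round has five steps. All shifts move only $P'\cup Q'$, and they do so along the sequence $(s_\ell)$.
\begin{enumerate}
\item Shift to the right $w$ times.
\item Perform a forward riffle. This requires $s_{\ell+w}>i_u+j_v$, where $\ell=u+v-1$. If $\ell+w\le2\mu$, then $s_{\ell+w}>g(\ell+1)$ by~\eqref{eq:positions}, since $w\ge2$. Otherwise $s_{\ell+w}>2m$. In both cases, \eqref{eq:sums} gives what we need.
\item Shift to the left $w+4$ times.
\item Perform a backward riffle. This requires $s_{\ell-3}\le i_u+j_v$. If $\ell>3$, then $s_{\ell-3}<g(\ell-1)$ by~\eqref{eq:positions}. Otherwise $s_{\ell-3}\le0$. Again, \eqref{eq:sums} gives what we need.
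\item Shift to the right $4$ times.
\end{enumerate}
This restores $P\cup Q$ to offset $\delta$, and it uses $2w+8\le6w$ shifts.

\medskip\noindent\textbf{The number of movers.} For each $g$, we run through the offsets $\delta=0,\dots,g-1$ and then return to offset $0$. This takes at most $2g$ shifts of the whole set $P\cup Q$. The total number of shifts is therefore at most
\[
\sum_{g=1}^G\left(2g+6g^3W_g^2\right)\le G(G+1)+6\kappa^2\sum_{g=1}^G\frac1g=O(m).
\]
By Lemma~\ref{lem:shift}, reservoirs of size $O(m)$ suffice. So the matching has $O(m)$ segments.

\medskip\noindent\textbf{The number of distinct flips.} In each round, consider the exchanges of $p_{i_u}$ and $q_{j_v}$ in the forward riffle for which $u,v\le\mu/4$. Since $w\le\kappa/g^2\le\mu/2$, we have $u+v+w\le\mu$. So this exchange takes place at the positions
\[
s=\delta+\alpha+g(u+v+w-2)\qquad\text{and}\qquad s+g .
\]
Its two red points determine $s$ and $g$. Its two blue points then determine $\alpha,\beta,u$ and $v$. Finally, $s$ determines $\delta+gw$, and hence both $\delta$ and $w$. All of these exchanges are thus distinct, and their number is
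\[
\sum_{g=1}^Gg^3\,(W_g-1)\left\lfloor\frac{\lfloor m/g\rfloor}{4}\right\rfloor^2
=\Omega\left(m^2\kappa\sum_{g=1}^G\frac1g\right)=\Omega\left(m^{5/2}\sqrt{\log m}\right).
\]
To finish, take $m=\lfloor cn\rfloor$ for a small constant $c>0$ and apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Further research}\label{sec:final}

\subsection{Regarding well-chosen flips}

Our sequences are long because they leave many crossings in place. For instance, the segments of $P$ cross each other at all times and are never flipped with one another. Our results therefore give no lower bound on the \textit{shortest} sequence that untangles a configuration. For matchings without colors, $O(n^2)$ well-chosen flips suffice~\cite{BM}, and better bounds are known for special point sets~\cite{BMS,FGR2}. For tours in general position we know of nothing below the cubic bound. By Theorem~\ref{thm:cubic}, any improvement has to depend on how the flips are selected.

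\begin{problem}
Can every tour with $n$ edges be untangled with $o(n^3)$ flips? Does it suffice to always perform an available flip of largest weight?
\end{problem}

\subsection{On the minimum of $F_k(S)$}

The remark after Theorem~\ref{thm:profile} shows that the maximum of $F_k(S)$ has order $N^2k\log k$ when $4\le k\le N/4$. For edges, Chen and Solé-Pi~\cite{CS} proved that a logarithmic factor is present even in the minimum. We do not know whether the same is true for flips.

\begin{problem}
Does every set $S$ of $N$ points in general position satisfy $F_k(S)=\Omega(N^2k\log k)$ for $k_0\le k\le N$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BMS} A.~Biniaz, A.~Maheshwari and M.~Smid. Flip distance to some plane configurations. \textit{Computational Geometry}, 81:12--21, 2019.

\bibitem{BM} É.~Bonnet and T.~Miltzow. Flip distance to a non-crossing perfect matching. arXiv:1601.05989, 2016.

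\bibitem{CS} I.~Chen and O.~Solé-Pi. On the crossing profile of rectilinear drawings of $K_n$. arXiv:2501.04980, 2025.

\bibitem{DDFGR} A.~K.~Das, S.~Das, G.~D.~da Fonseca, Y.~Gerard and B.~Rivier. Complexity results on untangling red-blue matchings. \textit{Computational Geometry}, 111:101974, 2023.

\bibitem{ERV} M.~Englert, H.~Röglin and B.~Vöcking. Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. \textit{Algorithmica}, 68:190--264, 2014.

\bibitem{ES} P.~Erdős and M.~Simonovits. Supersaturated graphs and hypergraphs. \textit{Combinatorica}, 3:181--192, 1983.

\bibitem{FGR1} G.~D.~da Fonseca, Y.~Gerard and B.~Rivier. On the longest flip sequence to untangle segments in the plane. In \textit{WALCOM: Algorithms and Computation}, 2023.

\bibitem{FGR2} G.~D.~da Fonseca, Y.~Gerard and B.~Rivier. Short flip sequences to untangle segments in the plane. In \textit{WALCOM: Algorithms and Computation}, 2024.

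\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer. \textit{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{LS} J.~van Leeuwen and A.~A.~Schoone. Untangling a traveling salesman tour in the plane. In \textit{7th Workshop on Graph-Theoretic Concepts in Computer Science}, 1981.

\bibitem{Mat} J.~Matoušek. \textit{Lectures on Discrete Geometry}. Springer, 2002.

\end{thebibliography}

\end{document}
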